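# A short finite-dimensional proof of the Biran–Entov–Polterovich theorem on Calabi quasimorphisms of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biran, Entov and Polterovich proved that the group of compactly supported Hamiltonian diffeomorphisms of the ball carries a continuum of linearly independent, Hofer-Lipschitz, homogeneous Calabi quasimorphisms. We give a short self-contained proof in all dimensions. The quasimorphisms come from the cohomological index of an explicit Riemann sum for the action. Beyond basic Hamiltonian mechanics, the proof uses the mod 2 cohomology of real projective space and the Arzelà–Ascoli theorem.

## 1. Introduction

Let $n\ge1$. Let $B_r\subset\mathbb C^n$ be the open ball of radius $r$ about the origin, with $\omega=dp\wedge dq$, and put $B=B_1$. Let $G=\mathrm{Symp}_0(B)$ be the group of time-one maps $\phi_H$ of compactly supported Hamiltonians $H:[0,1]\times B\to\mathbb R$. The Calabi homomorphism is
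$$\mathrm{Cal}(\phi_H)=\int_0^1\!\!\int_B H_t\,\omega^n\,dt .$$

For an open set $U\subset B$, let $G_U$ consist of the maps $\phi_H$ with every $H_t$ supported in $U$. A set $U$ is *displaceable* if $hU\cap U=\emptyset$ for some Hamiltonian diffeomorphism $h$. A function $\mu:G\to\mathbb R$ is a *homogeneous quasimorphism* if $\mu(fg)-\mu(f)-\mu(g)$ is bounded and $\mu(g^k)=k\mu(g)$ for all $k\in\mathbb Z$.

**Theorem** (Biran–Entov–Polterovich [BEP]). *There are homogeneous quasimorphisms $\mu_\delta:G\to\mathbb R$, for $\sqrt{n/(n+1)}<\delta\le1$, with the following properties.*

1. *$\mu_\delta=\mathrm{Cal}$ on $G_U$ for every displaceable open set $U\subset B$.*
2. *$|\mu_\delta(\phi_H)-\mu_\delta(\phi_F)|\le\big(1+\int_B\omega^n\big)\int_0^1\max|H_t-F_t|\,dt$.*
3. *The $\mu_\delta$, together with $\mathrm{Cal}$, are linearly independent.*

This contains the main theorem of [BEP] (Theorem 1.1 there) and its refinement (Theorem 2.3 there).

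### Previous proofs

For the two-dimensional disc, infinitely many independent quasimorphisms were found by Entov–Polterovich [EP] and Gambaudo–Ghys [GG]. The proof in [BEP] for all $n$ takes as input a Calabi quasimorphism for $\mathbb CP^n$, evaluates it on toric Hamiltonians, and pulls it back to rescaled balls. The difficulty lies in the input, for which I know two constructions.

* The construction of [EP] uses Floer homology, spectral invariants, the quantum product and the Seidel representation.
* The more elementary construction uses Givental's nonlinear Maslov index [Gi], built from generating functions. Ben Simon [BS] derived the quasimorphism and Calabi properties. Borman and Zapolsky [BZ] proved monotonicity and the Lipschitz property. Granja, Karshon, Pabiniak and Sandon [GKPS] give detailed foundations, including a new proof that the cohomological index is additive under joins.

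A Floer-theoretic analogue of Givental's index was recently constructed in [CKZ].

### What is new

The contribution of this paper is the proof. We keep Givental's idea of measuring a sublevel set of a homogeneous function by its cohomological index. We use none of the results above, and we dispense with the theory of generating functions.

| Step | Route through Givental's index | This paper |
|---|---|---|
| The function | Existence, composition and uniqueness of generating functions | The explicit sum (2) |
| Monotonicity | Construction of monotone generating families | Read off from (2) |
| Additivity of the index | Equivariant Künneth formula or homological join operation | A cover by three open sets |
| Invariance and Calabi property | Crossings of the discriminant and a genericity argument | One deformation statement, proved by compactness and one gradient step |
| Linear independence | Exact evaluation on toric Hamiltonians | Comparison with one quadratic form |

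Several ingredients are classical. The cohomological index is due to Fadell and Rabinowitz [FR]. The lift from $\mathbb CP^n$ to $\mathbb C^{n+1}$ goes back to Fortune and Weinstein [FW]. Discrete actions appear in work of Chaperon [Ch] and Robbin–Salamon [RS]. The displacement argument follows the pattern of [EP, BS], and shrinking a Hamiltonian on the ball is a standard device (see, for example, [Se]). Rescaling one quasimorphism to obtain a family is the idea of [BEP]. We do not claim that our quasimorphisms coincide with theirs.

## 2. The index of a homogeneous function

Let $V$ be a finite-dimensional Euclidean space and $PV$ its real projective space. Let $\alpha\in H^1(PV;\mathbb Z/2)$ be the class of the double cover by the unit sphere. For an open set $U\subset V\setminus0$ invariant under nonzero real scalars, put
$$\gamma(U)=\min\{k\ge0:\ \alpha^k|_{PU}=0\}.$$
Thus $\gamma(\emptyset)=0$ and $\gamma(V\setminus0)=\dim V$. Since the coefficients form a field, $\gamma(U)>k$ exactly when $PU$ contains a mod 2 cycle homologous in $PV$ to a $k$-dimensional projective subspace. We need three standard facts.

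* **(a)** If there is an odd continuous map $U\to U'$, then $\gamma(U)\le\gamma(U')$. Indeed, the induced map of double covers pulls $\alpha$ back to $\alpha$.
* **(b)** $\gamma(U\cup U')\le\gamma(U)+\gamma(U')$. Indeed, the cup product of a class vanishing on $PU$ and a class vanishing on $PU'$ vanishes on their union.
* **(c)** If $U,U'\subset V$ are disjoint, then $\gamma(U)+\gamma(U')\le\dim V$. Otherwise $PU$ and $PU'$ contain cycles homologous to projective subspaces whose dimensions add up to at least $\dim PV$. Such cycles have nonzero intersection product, so they meet.

Call $f:V\to\mathbb R$ *homogeneous* if it is continuous and $f(tv)=t^2f(v)$ for all real $t$. Put
$$\operatorname{ind}f=\gamma(\{f<0\}).$$
Clearly $f\le g$ implies $\operatorname{ind}f\ge\operatorname{ind}g$.

**Lemma 1.** *Let $f$ and $g$ be homogeneous functions.*

1. *If $f,g:V\to\mathbb R$ agree on a subspace of codimension $r$, then $|\operatorname{ind}f-\operatorname{ind}g|\le r$.*
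2. *For $f:V\to\mathbb R$ and $g:W\to\mathbb R$, the function $(f\oplus g)(v,w)=f(v)+g(w)$ has index $\operatorname{ind}f+\operatorname{ind}g$. In particular, the index of a quadratic form is its number of negative eigenvalues.*
3. *If $f,g:V\to\mathbb R$, the gradient $\nabla f$ is $L$-Lipschitz, and $f-g\le|\nabla f|^2/(2L)$, then $\operatorname{ind}f\ge\operatorname{ind}g$.*

*Proof.* (1) Let $W$ be the subspace and $P$ the orthogonal projection onto it. The set $\{f<0\}$ is covered by $\{f\circ P<0\}$ and $V\setminus W$. These sets have odd maps to $\{f|_W<0\}$ and $W^\perp\setminus0$ respectively. By (a) and (b),
$$\operatorname{ind}f|_W\le\operatorname{ind}f\le\operatorname{ind}f|_W+r .$$
The same bounds hold for $g$.

(2) The set $\{f\oplus g<0\}$ is covered by $\{f<0\}\times W$ and $V\times\{g<0\}$. This gives $\operatorname{ind}(f\oplus g)\le\operatorname{ind}f+\operatorname{ind}g$.

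For the reverse inequality put $f_\varepsilon=f+\varepsilon|v|^2$ and $g_\varepsilon=g+\varepsilon|w|^2$. Cycles are compact, so for small $\varepsilon>0$ these have the same indices as $f$ and $g$. The three open sets
$$\{f\oplus g<0\},\qquad\{f_\varepsilon>0\}\times W,\qquad V\times\{g_\varepsilon>0\}$$
cover $(V\oplus W)\setminus0$. By (c), $\gamma(\{f_\varepsilon>0\})\le\dim V-\operatorname{ind}f$, and likewise for $g$. So (a) and (b) give
$$\dim V+\dim W\le\operatorname{ind}(f\oplus g)+(\dim V-\operatorname{ind}f)+(\dim W-\operatorname{ind}g),$$
as required. The statement about quadratic forms follows by diagonalization.

(3) Taylor's formula gives
$$f\big(v-\nabla f(v)/L\big)\le f(v)-|\nabla f(v)|^2/(2L)\le g(v).$$
So the odd map $v\mapsto v-\nabla f(v)/L$ sends $\{g<0\}$ into $\{f<0\}$. Apply (a). ∎

## 3. The discrete action

### Conventions

Put $m=n+1$, and write points of $\mathbb C^m$ as $z=q+ip=(w_0,\dots,w_n)$. Let $\lambda=\frac12(p\,dq-q\,dp)$. Give $\mathbb CP^n$ the Fubini–Study form whose pullback to the unit sphere is $d\lambda$. The map
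$$x\mapsto\big[\sqrt{1-|x|^2}:x\big]$$
identifies $B$ symplectically with $\{w_0\ne0\}\subset\mathbb CP^n$. We extend compactly supported Hamiltonians on $B$ by zero.

A *Hamiltonian of length* $\ell\in\mathbb N$ is a function $H$ on $[0,\ell]\times\mathbb CP^n$ obtained by concatenating $\ell$ smooth functions on $[0,1]\times\mathbb CP^n$. At a junction we use the value from the left. A family of such Hamiltonians is *smooth* if each piece is jointly smooth in all variables. We write:

* $\phi_H$ for the time-$\ell$ map of $H$;
* $H*F$ for $H$ followed by $F$;
* $H^k$ for the concatenation of $k$ copies of $H$;
* $\overline H$ for the reversed Hamiltonian $-H(\ell-t,\cdot)$, which generates $\phi_H^{-1}$.

Lift $H$ to $\mathbb C^m$ by
$$\widehat H(t,z)=|z|^2H(t,[z]),\qquad\widehat H(t,0)=0.$$
The Hessian of $\widehat H$ is bounded on $\mathbb C^m\setminus0$. So $\nabla\widehat H$ is Lipschitz in $z$, uniformly in $t$ and over compact smooth families. In particular, a nonzero solution of
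$$\dot q=\partial_p\widehat H,\qquad\dot p=-\partial_q\widehat H\tag{1}$$
never vanishes.

The flow of (1) commutes with complex scalars, preserves $|z|$ and $\lambda$, and covers the flow of $H$. Denote its time-$\ell$ map by $\Phi_H$. Adding a function $c(t)$ to $H$ multiplies $\Phi_H$ by $\exp(-2i\int c\,dt)$. Call a nonzero solution of (1) *antiperiodic* if $z(\ell)=-z(0)$.

### The index of a Hamiltonian

For $N\in\mathbb N$ put $d=\ell N$. Define a homogeneous function of $(z_1,\dots,z_d)\in(\mathbb C^m)^d$ by
$$A_{H,N}=\sum_{j=1}^{d}\Big(p_j\cdot(q_j-q_{j-1})-\frac1N\widehat H\big(\tfrac jN,z_j\big)\Big),\qquad q_0:=-q_d.\tag{2}$$
Set
$$I_N(H)=\operatorname{ind}A_{H,N}-md .$$

**Proposition 2.** *Each of the following holds for $I=I_N$ when $N$ is large enough, depending on the data.*

* **(I1)** *If $H\le F$ have the same length, then $I(H)\le I(F)$.*
* **(I2)** *$|I(H*F)-I(H)-I(F)|\le2m$.*
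* **(I3)** *If $H$ has length $\ell$ and $\widehat H=\sum c_i|w_i|^2$ with constants $c_i$, then $\big|I(H)-\frac{2\ell}\pi\sum c_i\big|\le m$.*
* **(I4)** *Let $H_s$ be a smooth family of length $\ell$, with $s$ in a compact interval, which is independent of $s$ outside a closed set $Z\subset[0,\ell]\times\mathbb CP^n$. Suppose that, for every $s$, the graph $\{(t,[z(t)])\}$ of every antiperiodic solution avoids $Z$. Then $I(H_s)$ is independent of $s$.*

In particular, (I4) applies whenever $\Phi_{H_s}=\mathrm{id}$ for all $s$. There are then no antiperiodic solutions, and we may take $Z$ to be the whole space. This is the reason for the sign in $q_0=-q_d$.

*Proof.* **(I1)** We have $A_{H,N}\ge A_{F,N}$.

**(I2)** The functions $A_{H*F,N}$ and $A_{H,N}\oplus A_{F,N}$ agree where the first $p$-variable of each of the two blocks vanishes. This subspace has codimension $2m$. Apply Lemma 1(1) and 1(2).

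**(I3)** The form (2) splits over the $m$ complex coordinates, so consider one coordinate, with coefficient $c$. The form is
$$p\cdot(1-S)q-\frac cN\big(|q|^2+|p|^2\big),\qquad q,p\in\mathbb R^d,$$
where $S(q_1,\dots,q_d)=(-q_d,q_1,\dots,q_{d-1})$. The orthogonal map $S$ has eigenvalues $e^{i\pi r/d}$, for odd $r$ with $-d<r\le d$. So $1-S$ has singular values $2\sigma_r$, where $\sigma_r=|\sin(\pi r/2d)|$. The form therefore has eigenvalues $\pm\sigma_r-c/N$, and its index minus $d$ equals
$$\#\{r:N\sigma_r<c\}\quad\text{if }c\ge0,\qquad-\#\{r:N\sigma_r\le|c|\}\quad\text{if }c<0 .$$

We have $N\sigma_r\ge|r|/\ell$, and $N\sigma_r\to\pi|r|/(2\ell)$ for fixed $r$. Put $x=2\ell|c|/\pi$. For large $N$, the cardinality above lies between the number of odd integers in $(-x,x)$ and the number in $[-x,x]$. Both numbers are within $1$ of $x$. Summing over the coordinates gives (I3).

**(I4)** Write $A_s=A_{H_s,N}$. Let $\widehat Z$ be the closed set of pairs $(t,z)$ with $z=0$ or $(t,[z])\in Z$. Let $C_N$ be the closed cone of sequences $(z_j)$ such that $(j/N,z_j)\in\widehat Z$ for some $j$. Outside $C_N$, the function $A_s$ does not depend on $s$.

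*Claim: for large $N$, no $A_s$ has a nonzero critical point in $C_N$.*

With $z_0=-z_d$ and $z_{d+1}=-z_1$, the critical point equations are the Euler scheme
$$q_j-q_{j-1}=\tfrac1N\,\partial_p\widehat H_s\big(\tfrac jN,z_j\big),\qquad p_{j+1}-p_j=-\tfrac1N\,\partial_q\widehat H_s\big(\tfrac jN,z_j\big).\tag{3}$$
Suppose the claim fails for a sequence $N\to\infty$, with parameters $s_N$. Scale the critical points so that $\max_j|z_j|=1$. By (3), the piecewise linear paths taking the value $z_j$ at time $j/N$ are uniformly Lipschitz.

By Arzelà–Ascoli, along a subsequence $s_N\to s$ and the paths converge uniformly to a path $z(t)$. This path satisfies $\max|z|=1$ and $z(\ell)=-z(0)$, and its graph meets $\widehat Z$. Summing (3) over $j\le Nt$ and passing to the limit gives the integral form of (1) for $H_s$. So $z$ is an antiperiodic solution. It never vanishes, so its projected graph meets $Z$. This contradiction proves the claim.

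Fix such an $N$, and let $L$ be a common Lipschitz constant for the gradients $\nabla A_s$. By compactness and homogeneity, there is $\eta>0$ such that $|\nabla A_s(v)|^2\ge\eta|v|^2$ for all $s$ and all $v\in C_N$. If $|s-s'|$ is small enough, then $|A_s(v)-A_{s'}(v)|\le\eta|v|^2/(2L)$ for all $v$. Since $A_s=A_{s'}$ outside $C_N$, we obtain
$$A_s-A_{s'}\le|\nabla A_s|^2/(2L)\quad\text{everywhere.}$$
Lemma 1(3) gives $\operatorname{ind}A_s\ge\operatorname{ind}A_{s'}$, and by symmetry the indices are equal. So the index is locally constant in $s$, hence constant. ∎

Every $H$ lies between two constants, so the sequence $I_N(H)$ is bounded by (I1) and (I3). Fix a nonprincipal ultrafilter on $\mathbb N$, and from now on let $I(H)$ be the limit of $I_N(H)$ along it. Then **$I$ satisfies (I1)–(I4)**. These four properties are all that we use below.

## 4. Homogenization

By (I2) and the subadditive lemma, the limit
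$$\zeta(H)=\frac\pi{2m}\lim_{k\to\infty}\frac{I(H^k)}k$$
exists and is within $\pi$ of $\frac\pi{2m}I(H)$. Hence
$$\zeta(H^k)=k\,\zeta(H)\quad(k\ge1),\qquad|\zeta(H*F)-\zeta(H)-\zeta(F)|\le4\pi.\tag{4}$$
By (I1), $\zeta$ is monotone. By (I3),
$$\zeta(H)=\frac1m\sum c_i\quad\text{if $H$ has length one and }\widehat H=\sum c_i|w_i|^2.\tag{5}$$
In particular, $\zeta(c)=c$ for a constant $c$ of length one.

For $H$ supported in $B$ and $0<s\le1$, put
$$R_sH(t,x)=s^2H(t,x/s),$$
extended by zero outside $B_s$. It generates the map $x\mapsto s\,\phi_H(x/s)$, extended by the identity. We denote this map by $R_s\phi_H$. Then $R_s:G\to G$ is a homomorphism.

**Lemma 3.**

1. *If $H$ and $F$ have length one, then $|\zeta(H)-\zeta(F)|\le\int_0^1\max|H_t-F_t|\,dt$.*
2. *If $H$ has length one and every $H_t$ is supported in a fixed displaceable open set $U\subset\mathbb CP^n$, then $\zeta(H)=0$.*
3. *If $H$ and $F$ are supported in $B$, have any lengths, and satisfy $\phi_H=\phi_F$, then $\zeta(H)=\zeta(F)=-\zeta(\overline F)$.*

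*Proof.* Each part applies (I4) to one family.

(1) Let $c(t)$ be smooth and put $b=\int_0^1c\,dt$. Every member of the family
$$(F+sc)^k*(-sb)^k*\overline F^{\,k},\qquad0\le s\le1,$$
has $\Phi=\mathrm{id}$. So $I$ takes the same value at $s=0$ and $s=1$. Apply (I2), divide by $k$, and let $k\to\infty$. This gives
$$\zeta(F+c)-b+\zeta(\overline F)=\zeta(F)+\zeta(\overline F),$$
that is, $\zeta(F+c)=\zeta(F)+b$.

If $c(t)\ge\max|H_t-F_t|$, then $H\le F+c$, so $\zeta(H)\le\zeta(F)+\int c\,dt$. Take the infimum over such $c$, and then exchange $H$ and $F$.

(2) Multiplying $H$ by suitable cutoff functions compactly supported in $U$ approximates it uniformly. So by (1) we may assume that all $H_t$ are supported in one compact set $K\subset U$. Choose $F$ with $\phi_F(K)\cap K=\emptyset$, and consider
$$(sH)^k*F,\qquad0\le s\le1,\qquad Z=[0,k]\times K .$$

An antiperiodic solution projects to a closed orbit $x(t)$ in $\mathbb CP^n$. Up to time $k$ the flow fixes every point outside $K$. So if the graph of $x$ meets $Z$, then both $x(0)$ and $x(k)$ lie in $K$. This is impossible, because $x(0)=\phi_F(x(k))$.

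Thus (I4) gives $I(H^k*F)=I(0^k*F)$. By (I2) and (I3), $I(H^k)$ is bounded in $k$. Hence $\zeta(H)=0$.

(3) Let $E$ be a Hamiltonian supported in $B$ with $\phi_E=\mathrm{id}$. On the unit sphere, $\Phi_E(z)=e^{i\theta(z)}z$ for a smooth circle-valued function $\theta$. There
$$\lambda=\Phi_E^*\lambda=\lambda-\tfrac12\,d\theta,$$
so $\theta$ is constant. It vanishes near $\{w_0=0\}$, and therefore $\Phi_E=\mathrm{id}$.

The same argument applies to $R_sE$ for $s\in[\varepsilon,1]$. By (I4), $I(E)=I(R_\varepsilon E)$. As $\varepsilon\to0$ we have $R_\varepsilon E\to0$ uniformly, so (I1) and (I3) give $|I(E)|\le m$.

Now take $E=H^k*\overline F^{\,k}$. By (I2), $|I(H^k)+I(\overline F^{\,k})|\le3m$ for all $k$, so $\zeta(H)=-\zeta(\overline F)$. The case $H=F$ gives $\zeta(F)=-\zeta(\overline F)$. ∎

## 5. Proof of the Theorem

By Lemma 3(3) and (4), the formula $\nu(\phi_H)=\zeta(H)$ defines a homogeneous quasimorphism on $G$. Put
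$$\nu_\delta=\nu\circ R_\delta,\qquad\mu_\delta=\mathrm{Cal}-\nu_\delta .$$
These are also homogeneous quasimorphisms.

**Calabi property.** If $h\in G$ displaces $U$, then $R_\delta h$ displaces $\delta U$. By Lemma 3(2), $\nu_\delta$ vanishes on $G_U$. This proves assertion 1.

**Lipschitz property.** By Lemma 3(1),
$$|\nu_\delta(\phi_H)-\nu_\delta(\phi_F)|\le\delta^2\int_0^1\max|H_t-F_t|\,dt .$$
The Calabi homomorphism satisfies the same bound with constant $\int_B\omega^n$ in place of $\delta^2$. This proves assertion 2.

**Linear independence.** Let
$$\rho=\sup\{r\in(0,1):\ \nu\text{ vanishes on }G_{B_r}\}.$$
Small balls are displaceable by cut-off translations, so $\rho>0$.

We show that $\rho\le\sqrt{n/m}$. Given $n/m<a<r^2<1$, choose a function $H\ge0$, supported in $B_r$, that equals $1$ on $\{|x|^2\le a\}$. Then $H(x)\ge a-|x|^2$, so
$$\widehat H\ge a|z|^2-|w_1|^2-\dots-|w_n|^2 .$$
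Monotonicity and (5) give $\nu(\phi_H)\ge a-n/m>0$, so $\rho\le r$. Hence $0<\rho<\delta$ for every $\delta$ in our range.

Suppose that $b\,\mathrm{Cal}+\sum_i a_i\mu_{\delta_i}=0$ is a finite relation with $\delta_1>\delta_2>\cdots$ and $a_1\ne0$. On $G_{B_r}$ with $r$ small, all the $\mu_{\delta_i}$ equal $\mathrm{Cal}$, which is not identically zero there. So $b+\sum a_i=0$, and therefore $\sum a_i\nu_{\delta_i}=0$ on $G$.

Now choose $r<1$ slightly larger than $\rho/\delta_1$, so that $\delta_1r>\rho$ and $\delta_ir<\rho$ for $i\ge2$. The homomorphism $R_\delta$ maps $G_{B_r}$ onto $G_{B_{\delta r}}$. Hence $\nu_{\delta_i}$ vanishes on $G_{B_r}$ for $i\ge2$, while $\nu_{\delta_1}$ does not. This forces $a_1=0$, a contradiction. Since $\mathrm{Cal}\ne0$, assertion 3 follows. ∎

## 6. The Clifford torus

The byproduct of [BEP] also follows quickly. This section is not needed for the Theorem.

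**Corollary** ([BEP, Theorem 1.3]). *The torus $\{|w_0|=\dots=|w_n|\}\subset\mathbb CP^n$ is not displaceable.*

*Proof.* The torus is a fibre of the map $[z]\mapsto(|w_i|^2/|z|^2)_{i=0}^n$. As observed in [BEP], every other fibre is displaced by a transposition of coordinates. Such a transposition is Hamiltonian because $U(m)$ is connected.

Suppose that the torus is displaceable too. By compactness, there is then a smooth partition of unity $1=H_1+\dots+H_r$ on $\mathbb CP^n$, pulled back by this map, with each $H_j$ supported in a displaceable open set. The lifts $\widehat H_j$ depend only on $|w_0|^2,\dots,|w_n|^2$, so they Poisson commute. Hence every member of the family
$$(sH_1)^k*\dots*(sH_r)^k*(-s)^k,\qquad0\le s\le1,$$
has $\Phi=\mathrm{id}$. By (I4), (I2) and (5), $\sum_j\zeta(H_j)=1$. But every term is zero by Lemma 3(2), a contradiction. ∎
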